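\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\DF}{{\rm DF}}
\newcommand{\val}{{\rm val}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\bK}{{\bar K}}
\newcommand{\bO}{{\bar O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Special degenerations of Fano varieties in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Xu showed that in characteristic zero a degeneration of Fano varieties can be replaced, after a base change, by a family of klt Fano varieties without increasing the Donaldson-Futaki invariant. We study this problem over a discrete valuation ring of any characteristic, without semistable reduction. We obtain such a family in every dimension when the residue characteristic exceeds a bound depending only on numerical data of the generic fiber. For klt del Pezzo surfaces we obtain it in every residue characteristic, up to normalizing the special fiber. In all dimensions and characteristics, if the geometric generic fiber has a log resolution, we construct the anticanonical algebra of the new family and prove the inequality. In this generality its finite generation is not proved.
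\end{abstract}

\tableofcontents
\bigskip

Our aim is to remove the hypothesis on the characteristic from the special degeneration theorem \cite[Theorem 1]{LX}. Part \ref{part1} treats the local problem and contains the main theorem. Part \ref{part2} draws the consequences for families over curves and over rings of integers.

\part{Fano Varieties over a Discrete Valuation Ring}\label{part1}

In this part $O$ is an excellent henselian discrete valuation ring with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$ of characteristic $p\ge 0$. The characteristic of $K$ may be $0$ or $p$. We write $\val$ for the valuation of $\bK$ with $\val(t)=1$, and $\bO$ for its valuation ring.

\section{Introduction: main results}

\subsection{Degenerations in arbitrary characteristic}

The theorem of Li and Xu underlies the valuative criterion for K-stability \cite{Fuj19,Li17} and the properness of K-moduli spaces \cite{LXZ}. In characteristic zero it has been sharpened: by \cite{BHLLX,LXZ} and \cite[Corollary 1.3]{BLXZ}, there is a filling along which $\min\{1,\delta\}$ is constant, where $\delta$ is the stability threshold. All these results assume $p=0$. The case $p>0$ is needed for instance in the study of heights of Fano varieties \cite{Oda,AB}.

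The proof in \cite{LX} starts with semistable reduction and then runs minimal model programs (MMP). For $p>0$ the first tool is missing even for families of surfaces. Moreover, the base change may be wild or inseparable, and its effect on discrepancies is delicate (see \cite{BP}). We shall construct the base change and the new special fiber together, by a variational argument.

\begin{defn}
A Fano variety over $K$ is a projective $K$-scheme $X$ such that $X_\bK$ is a klt variety with $-K_X$ ample. We put $n=\dim X$ and $V=(-K_X)^n$. We say $X$ has size at most $d$ if, for some $r\le d$, the divisor $-rK_X$ is very ample of degree at most $d$.

A polarized model of $X$ is a normal flat projective $O$-scheme $\mX$ with generic fiber $X$, together with an ample $\QQ$-line bundle $\mL$ such that $\mL|_X\sim_\QQ-K_X$. We call $\mX$ a plt Fano model if $-K_{\mX/O}$ is $\QQ$-Cartier and ample, the special fiber $\mX_0$ is integral, and the total space with its special fiber is plt after every finite base change. If in addition $\mX_0$ is normal, we call $\mX$ a $\QQ$-Fano family.
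\end{defn}

By adjunction \cite[2.31 and \S4.1]{Kol13}, the special fiber of a plt Fano model is regular in codimension one, and its normalization is a klt Fano variety. We keep the two notions apart because plt centers need not be normal when $p>0$ \cite{CT,Ber}.

Let $R_j=H^0(X_\bK,-jK_X)$ and $N_j=\dim R_j$. A \emph{lattice} in $R_j$ is the $\bO$-span of a basis. For lattices $\Lambda$ and $\Lambda'$, let $[\Lambda':\Lambda]$ be the valuation of the determinant of a basis of $\Lambda$, written in a basis of $\Lambda'$.

For a polarized model write $\mL\sim_\QQ-K_{\mX/O}+D$ with $D$ supported on $\mX_0$. This gives lattices $\Lambda_j=H^0(\mX,j(-K_{\mX/O}+D))\otimes\bO$ for sufficiently divisible $j$. Fix a reference model with lattices $\Lambda_j^{\rm ref}$.

\begin{defn}[Local Donaldson-Futaki invariant]\label{d-DF}
We put
$$h(\Lambda_\bullet)=\lim_{j\to\infty}\frac{[\Lambda_j:\Lambda_j^{\rm ref}]}{jN_j},\qquad
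\DF(\mX,\mL)=\frac12\left(\frac{D\cdot\mL^n}{V}-h(\Lambda_\bullet)\right).$$
\end{defn}

The limit exists for every multiplicative, linearly bounded system of lattices \cite{CM,BE}, and all systems below are of this kind. The number $\DF(\mX,\mL)$ does not depend on the choice of $D$, and changing the reference model adds a constant. Its differences are the local terms of the invariant used in \cite{LX}; see Part \ref{part2}. For local CM degrees, compare \cite{Frey}.

We describe possible special fibers by valuations. A \emph{component} of $X$ is a valuation $w$ of $\bK(X)$ extending $\val$ whose residue field has transcendence degree $n$ over $k$. Let $x_1,\dots,x_n$ lift a separating transcendence basis of this residue field, and let $\partial_x$ be dual to $dx=dx_1\wedge\dots\wedge dx_n$. For $s=f\partial_x^{\,j}\in R_j$ we set $w(s)=w(f)$. This does not depend on $x$, and
$$\mR_j(w)=\{s\in R_j\mid w(s)\ge0\}$$
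is a lattice (see Section \ref{s-comp}). The graded algebra $\mR(w)=\bigoplus_j\mR_j(w)$ is defined over a finite extension $O'$ of $O$. It is flat, and its special fiber $\gr_wR=\mR(w)\otimes k$ is a domain.

\begin{defn}
We put $\DF(v)=-\frac12h(\mR_\bullet(v))$. A component $v$ is $m$-special if for every component $w\ne v$ there is an $s\in\mR_m(v)$ with $w(s)<0$. It is finitely generated if some Veronese subalgebra of $\mR(v)$ is.
\end{defn}

Being $m$-special is a form of the plt condition which takes all base changes into account and makes sense without finite generation.

\begin{thm}\label{main}
Let $X$ be a Fano variety over $K$ such that $X_\bK$ has a projective log resolution. There is an integer $m$, depending only on $X$, with the following property. For every polarized model $(\mX,\mL)$ we can construct an $m$-special component $v$, defined over a finite extension $O'$ of $O$, such that
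$$\DF(v)\le\DF(\mX,\mL).$$
Equality holds for our construction only if $\mX$ is a plt Fano model, $\mL\sim_\QQ-K_{\mX/O}$, and $v$ is given by $\mX_0$.

If $v$ is finitely generated, then ${\rm Proj}\,\mR(v)$ descends to a plt Fano model $\mX^{\rm s}$ over $O'$, and
$$\DF(\mX^{\rm s},-K_{\mX^{\rm s}})\le[O':O]\cdot\DF(\mX,\mL).$$
The component $v$ is finitely generated in each of the following cases.
\begin{enumerate}
\item $X$ has size at most $d$, and $p=0$ or $p\ge p_0(n,d)$. In this case $\mX^{\rm s}$ is a $\QQ$-Fano family.
\item $n=2$ and $p$ is arbitrary.
\end{enumerate}
\end{thm}

The log resolution exists automatically in cases (1) and (2), and also if ${\rm char}\,K=0$, if $X$ is smooth, or if $n\le3$. No resolution of $\mX$ is assumed.

The bound $p_0(n,d)$ depends neither on $O$ nor on $(\mX,\mL)$. The models of a fixed $X$ form an unbounded collection, so (1) does not follow by reducing the construction of \cite{LX} modulo large primes.

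One would like $v$ to be finitely generated for all $n$ and $p$. We do not prove this for $n\ge3$ and $0<p<p_0(n,d)$, and our $p_0$ is not explicit.

\subsection{Outline of the proof}

For a lattice $\Lambda\subset R_j$ and a component $w$, put
$$\psi_\Lambda(w)=\frac1j\min_{s\in\Lambda}w(s),\qquad S_\Lambda(w)=\frac{[\mR_j(w):\Lambda]}{jN_j}.$$
These are the minimum and the mean of $w/j$ on a basis of $\Lambda$ which is orthogonal for $w$. Up to sign, the first is a log discrepancy.

We shall fix a small rational $\tau>0$ and then a large $m$, both depending only on $X$. We consider the functionals
\begin{equation}\label{e-Psi}
\Psi=(1-\theta)\psi_\Lambda+\theta S_{\Lambda'},\qquad \Lambda\subset R_M,\quad\Lambda'\subset R_m,\quad\theta\in\{\tau,2\tau\},
\end{equation}
where $M$ is any multiple of $m$.

\vspace{3mm}\noindent{\bf Step 1.}
A sequence of components on which $\Psi$ tends to its supremum could require ever larger base changes. We describe each component by a polydisc in $X$. If the component is too complicated, shrinking the polydisc increases $\Psi$. This gives enough control to take a limit.

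\begin{thm}\label{t-step1}
Every functional \eqref{e-Psi} attains its maximum on the set of components.
\end{thm}

\noindent{\bf Step 2.}
We apply this to lattices obtained from the given model. The degree $M$ depends on the model, but the maximizer turns out to satisfy a condition in degree $m$ alone. Write $\lambda_m(w|v)=\psi_{\mR_m(v)}(w)$ and $S_m(w|v)=S_{\mR_m(v)}(w)$. We call $v$ \emph{balanced} if
\begin{equation}\label{e-bal}
\Psi_v(w):=(1-\tau)\lambda_m(w|v)+\tau S_m(w|v)\le0\quad\mbox{for all components }w.
\end{equation}

\begin{thm}\label{t-step2}
Balanced components are $m$-special. For every polarized model we can construct a balanced component $v$ with $\DF(v)\le\DF(\mX,\mL)$. Equality holds for this $v$ only if $\mX_0$ is integral, $\mL\sim_\QQ-K_{\mX/O}$, and $v$ is given by $\mX_0$.
\end{thm}

\noindent{\bf Step 3.}
The MMP enters only now. Condition \eqref{e-bal} is a first order condition in the language of valued fields, which lets us pass from $p=0$ to large $p$.

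\begin{thm}\label{t-step3}
A finitely generated balanced component gives a plt Fano model. In cases (1) and (2) of Theorem \ref{main} every balanced component is finitely generated, and in case (1) the special fiber is normal.
\end{thm}

Several ingredients come from earlier work. The normalization of $w$ on $R_j$ is Temkin's K\"ahler seminorm \cite{Tem}, which is related to the weight function of \cite{MN}. The comparison of $\DF$ with a log discrepancy follows the Ding invariant approach of \cite{Berm,Fuj19}. The invariant $S_m$ and the uniform count of lattice points in Okounkov bodies come from \cite{FO,BJ}. A minimizing valuation is used to replace the special fiber in \cite{BLXZ}. The shrinking argument is modeled on Fujita's use of a smooth point in \cite{Fuj18}.

Section \ref{s-comp} contains preliminaries. Sections \ref{s-max}, \ref{s-DF} and \ref{s-fg} carry out the three steps, and Section \ref{s-proof} combines them.

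\section{Components and charts}\label{s-comp}

\subsection{Notation and conventions}

We use the terminology of \cite{KM,Kol13}; klt and plt are defined by means of all divisors on normal birational models. For a Fano variety $X$, each $X_{K'}$ with $K'/K$ finite is klt. Indeed, a divisor of discrepancy at most $-1$ would give another one after extending scalars to $\bK$ and normalizing.

Fix $r$ with $-rK_X$ very ample. All degrees are multiples of $r$, and $R=\bigoplus_{r|j}R_j$.

We use the following consequences of Robinson's theory of algebraically closed, nontrivially valued fields \cite{Rob}; see also \cite[\S2.1]{HHM}.
\begin{enumerate}
\item[(R1)] Every extension of such fields is elementary.
\item[(R2)] A subset of the value group which is definable over $\bK$ is a finite union of points and intervals with endpoints in $\QQ\cup\{\pm\infty\}$.
\item[(R3)] A sentence which holds in one such field of residue characteristic $0$ holds in all those whose residue characteristic is $0$ or sufficiently large.
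\end{enumerate}

\subsection{Presentations}

Let $\KK$ be an algebraically closed valued field, of any rank, with valuation ring $O_\KK$. Let $F$ be the function field of an $n$-dimensional projective variety over $\KK$. Components are defined as before. By Abhyankar's inequality they have the same value group as $\KK$.

Let $w$ be a component, and let $x=(x_1,\dots,x_n)$ lift a separating transcendence basis of its residue field. The generalized stability theorem implies that $F$ lies in the strict henselization of $\KK(x)$ for the Gauss valuation (\cite{Kuh}, \cite[Theorem 3.4]{KnK}). Hence the valuation ring $\mO_w$ is a localization of a standard \'etale algebra over the Gauss valuation ring.

Clearing denominators, we get $z$ with $F=\KK(x,z)$, an irreducible equation $P(x,z)=0$ over $O_\KK$, and a polynomial $H$ over $O_\KK$ such that
$$\mU=\{P=0,\ H\cdot\partial P/\partial z\ne0\}\subset\mathbb{A}^{n+1}_{O_\KK}$$
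has an irreducible special fiber whose generic point has local ring $\mO_w$. We call $(x,z,P,H)$ a \emph{presentation} of $w$. It has degree at most $e$ if all these functions are given by polynomials of degree at most $e$, for the given projective embedding.

In particular $\bigwedge^n\Omega_{\mO_w/O_\KK}$ is free with generator $dx$. So $w(f\,dx):=w(f)$ and $w(f\partial_x^{\,j}):=w(f)$ do not depend on $x$. Scaling each $g_i\in F^\times$ to a unit shows that
\begin{equation}\label{e-dlog}
w(dg_1\wedge\dots\wedge dg_n)\ge w(g_1)+\dots+w(g_n).
\end{equation}

\subsection{Charts}\label{ss-chart}

Suppose now that $\KK\supset\bK$ is real valued. Let $\mathbb{B}=O_\KK[[y_1,\dots,y_n]]\otimes\KK$, with the Gauss valuation $\gamma(\sum a_\beta y^\beta)=\inf\val(a_\beta)$. The derivations $\partial/\partial y_i$ do not decrease $\gamma$ on ${\rm Frac}\,\mathbb{B}$.

Let $y$ be a system of regular parameters at a smooth point of $X_\KK$. For $s\in R_j\otimes\KK$ let $\iota(s)$ be the Taylor series of $s/\partial_y^{\,j}$. We call $y$ a \emph{chart} of $w$ if, for all $s\neq0$, we have $\iota(s)\in\mathbb{B}$ and $w(s)=\gamma(\iota s)$, and the infimum defining $\gamma(\iota s)$ is attained.

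Charts exist. Shrink $\mU$ so that $\mU_\KK$ is an open subset of the smooth locus of $X_\KK$. A point $Q\in\mU(O_\KK)$ gives parameters $y=x-x(Q)$ and an expansion $\mO(\mU)\to O_\KK[[y]]$, which is injective modulo the maximal ideal of $O_\KK$. Every nonzero $f\in\mO(\mU_\KK)$ satisfies $g'f=ag$, where $\val(a)=w(f)$ and $g,g'\in\mO(\mU)$ have nonzero reductions. Hence $\gamma(f)=w(f)$, and the infimum is attained.

It also follows that $\val f(Q)\ge w(f)$, with equality when the reduction of $Q$ is general. Thus
\begin{equation}\label{e-min}
w(f)=\min_{Q\in\mU(O_\KK)}\val f(Q).
\end{equation}
Being a presentation of degree at most $e$ is a first order condition on the coefficients. By \eqref{e-min}, the function $w$ on a fixed $R_j$ is definable from these coefficients. So are $\psi_\Lambda(w)$ and $S_\Lambda(w)$.

Now take $\KK=\bK$. Since the infima are attained, Gaussian elimination gives a basis of $R_j$ whose expansions are integral and have linearly independent reductions. It is a basis of $\mR_j(w)$, and $\gr_wR_j$ embeds in $k[[y]]$. Suppose a presentation has coefficients in a finite extension $K'$ of $K$. Then $w|_{K'(X)}$ has the value group of $K'$ and the same residue field as $w$, so all the $\mR_j(w)$ are defined over $O'$.

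Fix a monomial order refining the total degree. The pairs $(j,\beta)$, with $\beta$ the lowest exponent of a nonzero element of $\gr_wR_j$, form a semigroup $\Gamma$ with $\#\Gamma_j=N_j$. It generates $r\ZZ\times\ZZ^n$, because each $y_i$ is a quotient of two sections.

We recall the following from \cite[\S1]{KaK} and \cite[Propositions 2.1 and 3.1]{LM}. Let $\Gamma$ be any graded semigroup generating $r\ZZ\times\ZZ^n$ with $\#\Gamma_j=O(j^n)$. The closed convex hull $\Delta(\Gamma)$ of the points $\beta/j$ is bounded, and
\begin{equation}\label{e-Ok}
\#\Gamma_j/j^n\longrightarrow\vol\,\Delta(\Gamma).
\end{equation}
As $M\to\infty$, the corresponding limit for the subsemigroup generated by $\Gamma_M$ tends to $\vol\,\Delta(\Gamma)$.

\subsection{Comparison with discrepancies}

The next lemma holds for any multiplicity $b$, including multiples of $p$.

\begin{lem}\label{l-disc}
Let $Y$ be a normal flat projective $O$-scheme with function field $K(X)$. Let $E\subset Y_0$ be a prime divisor of multiplicity $b$, and let $w$ be a component extending $b^{-1}{\rm ord}_E$. If $s$ generates $\mO_Y(j(-K_{Y/O}+cE))$ at the generic point of $E$, then
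$$\frac{w(s)}j\ge\frac{b-1-c}b.$$
\end{lem}

\begin{proof}
Let $\pi$ be a uniformizer of $\mO_{Y,E}$, and let $\omega$ generate $\omega_{Y/O}$ there. We must show $w(\omega)\le-(b-1)/b$.

Choose $O'$ containing $t^{1/b}$ over which $w$ is defined. The ring $B=\mO_{Y,E}\otimes_OO'$ is a Gorenstein domain with relative dualizing module $B\omega$. The dualizing module of its normalization is $\mathfrak{c}\,\omega$, where $\mathfrak{c}$ is the conductor. At the center of $w$ this module is generated by $dx$. So $w(\omega)=-w(\mathfrak{c})$.

By Cohen's theorem $B/tB=(k(E)\otimes_kO'/t)[\pi]/(\pi^b)$. Write $f\in\mathfrak{c}$ as $\sum_{i<b}f_i\pi^i$ modulo $t$. For $l=b-1-i$ the element $\pi^l/t^{l/b}$ is integral over $B$, so $f\pi^l\in t^{l/b}B$. The coefficient of $\pi^{b-1}$ shows that $t^{l/b}$ divides $f_i$. Hence $w(f)\ge(b-1)/b$.
\end{proof}

\subsection{Izumi type estimates}

\begin{lem}\label{l-lin}
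For components $v$ and $w$ there is a constant $C$ with $|w(s)-v(s)|\le Cj$ for all $j$ and all nonzero $s\in R_j$.
\end{lem}

\begin{proof}
We may assume both are defined over $O$. Then $R_j$ has a $K$-rational basis orthogonal for both, so it suffices to treat $K$-rational $s$. Taking powers, we may assume $j$ is sufficiently divisible.

Let $\mathfrak{m}$ be the homogeneous maximal ideal of the section ring of a polarized model. For $c\gg0$, the valuation $v+c\deg$ is divisorial and centered at $\mathfrak{m}$. The local ring at $\mathfrak{m}$ is normal and excellent, so the theorem of Izumi and Rees \cite{Rees} bounds $v+c\deg$ by a multiple of ${\rm ord}_\mathfrak{m}$. Scale $s$ to lie in the section ring without being divisible by $t$. Then ${\rm ord}_\mathfrak{m}(s)\le j$, so $|v(s)|\le Cj$. The same holds for $w$.
\end{proof}

\begin{lem}\label{l-izumi}
There is an $\alpha>0$, depending only on numerical data of a polarized log resolution of $X_\bK$, with the following property. For any degrees $M,m$ and lattices $\Lambda\subset R_M$, $\Lambda'\subset R_m$, there is a constant $C$ such that on all components
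$$\psi_\Lambda\le C,\qquad -C\le S_{\Lambda'}-\psi_\Lambda\le-\alpha^{-1}\psi_\Lambda+C.$$
\end{lem}

\begin{proof}
Let $\mu:Y\to X_\bK$ be the resolution. Write $\mu^*K_X=K_Y+\Delta$, and choose $0<\epsilon\le1$ such that all coefficients of $\Delta$ are at most $1-\epsilon$. Let $d_0$ be the degree of $-\mu^*K_X$ in a projective embedding of $Y$.

Cover $Y$ by finitely many complements $U$ of hypersurfaces of the same degree, each with \'etale coordinates $u_1,\dots,u_n$ such that $\Delta|_U=\sum d_i\{u_i=0\}$. Given $w$, choose the $U$ whose equation has the least value. Then each $g\in\mO(U)$ satisfies $w(g)\ge-C_g$, with $C_g$ independent of $w$. After scaling the coordinates once and for all, $w(u_i)\ge0$.

Put $\sigma=\prod u_i^{d_i}\cdot\partial_u$, and write $s=f_s\sigma^j$ for $s\in R_j$. The functions $f_s$ generate the unit ideal of $\mO(U)$. Hence $\psi_\Lambda(w)$ and $\psi_{\Lambda'}(w)$ differ from $w(\sigma)$ by bounded amounts. Let $a=w(du)$. By \eqref{e-dlog}, $a\ge\sum w(u_i)\ge0$, so
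\begin{equation}\label{e-sigma}
w(\sigma)=\sum d_iw(u_i)-a\le-\epsilon a.
\end{equation}
Since $S_{\Lambda'}\ge\psi_{\Lambda'}$, this proves the first two inequalities.

For the last one, take a chart $y$ of $w$ with $\mU_\bK\subset U$, centered at a point $Q$ with general reduction. Then $u(y)$ has integral coefficients, and the matrix $J=(\partial u/\partial y)(0)$ has a determinant $\delta$ with $\val(\delta)=a$. We have
$$u(\delta y')=u(0)+\delta J\bigl(y'+J^{\rm adj}q(y')\bigr),$$
where $q$ has integral coefficients and order at least two. The map $y'\mapsto y'+J^{\rm adj}q(y')$ is a formal automorphism over $\bO$. So there is an integral substitution $y=y(\xi)$ without constant term for which $u=u(0)+\delta^2\xi$. If $D^\beta$ denote the Hasse derivatives with respect to $u$, we obtain
\begin{equation}\label{e-hasse}
w(f)\le\val\bigl(D^\beta f(Q)\bigr)+2a|\beta|\qquad\mbox{for all }f\in\mO(U)\mbox{ and all }\beta.
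\end{equation}

For $0\ne s\in R_m$ the function $f_s$ has multiplicity at most $md_0$ at every point. Therefore $s\mapsto(D^\beta f_s)_{|\beta|\le md_0}$ is a split injection of vector bundles on $U$. The entries of a fixed left inverse have valuations bounded below at $Q$. So if $s$ belongs to a basis of $\Lambda'$, some $D^\beta f_s(Q)$ with $|\beta|\le md_0$ has valuation bounded above, independently of $s$ and $w$. By \eqref{e-hasse},
$$S_{\Lambda'}(w)\le w(\sigma)+2d_0a+C.$$
By \eqref{e-sigma} we may take $\alpha=\epsilon/(2d_0)$.
\end{proof}

\section{Existence of a maximizer}\label{s-max}

Fix a rational number $\tau$ with
$$0<2\tau<\min\Bigl\{\alpha,\frac1{2(n+1)}\Bigr\},\qquad\mbox{and put }\rho=n/\tau.$$
By Lemma \ref{l-izumi}, every functional \eqref{e-Psi} is bounded above. Moreover, $\psi_\Lambda$ and $S_{\Lambda'}$ are bounded wherever $\Psi$ is bounded below.

We then fix $m$ so large that Lemmas \ref{l-round} and \ref{l-compare} hold. This choice depends only on $\tau$ and on the function $j\mapsto N_j$.

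\subsection{Shrinking a chart}

For a finite set $A\subset\mathbb{N}^n$ put $|A|=\sum_{\beta\in A}|\beta|$. We call a chart \emph{round} if $|\Gamma_m|\le\rho mN_m$. A component is round if it has a round chart.

Suppose an $N_m$-dimensional space of power series has a nonzero coefficient minor on a set $A$ of $N_m$ exponents. Then its set $A'$ of lowest exponents satisfies
\begin{equation}\label{e-minor}
|A'|\le|A|.
\end{equation}
Indeed, the number of elements of $A'$ of degree at most $l$ is the rank of the truncation at degree $l$. This rank is at least the corresponding number for $A$.

\begin{lem}\label{l-round}
For $m$ large the following hold.
\begin{enumerate}
\item Any set $A$ of $N_m$ exponents with $|A|\le\rho mN_m$ contains $n+1$ affinely independent points.
\item For a round chart, $\Delta(\Gamma)$ lies in a ball about the origin whose radius depends only on $n$, $V$ and $\tau$.
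\end{enumerate}
\end{lem}

\begin{proof}
At least $N_m/2$ points of $A$ satisfy $|\beta|\le2\rho m$. An affine hyperplane contains at most $(2\rho m+1)^{n-1}$ such points, while $N_m\sim Vm^n/n!$. This gives (1).

For convex sets $\Delta$ in a fixed ball there is a constant $C$ with
\begin{equation}\label{e-count}
\#(m\Delta\cap\ZZ^n)\le m^n\vol\,\Delta+Cm^{n-1}.
\end{equation}
So for large $m$ the set $\Delta(\Gamma)\cap\{|\beta|\le2\rho\}$ has volume at least $V/(4\,n!)$. It therefore contains a ball whose radius depends only on $n$, $V$ and $\rho$. As $\Delta(\Gamma)$ is convex of volume $V/n!$, (2) follows.
\end{proof}

If $n+1$ power series have affinely independent lowest exponents, their ratios are algebraically independent. So for a round $w$ there are $s_0,\dots,s_n\in R_m$ with $w(s_i)=0$ such that the $s_i/s_0$ have algebraically independent residues.

\begin{lem}\label{l-shrink}
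Let $\Psi$ be as in \eqref{e-Psi}. If $w$ is not round, there is a round $w'$ with $\Psi(w')>\Psi(w)$.
\end{lem}

\begin{proof}
Take a chart $y$ of $w$, and put $w_0=w$. For rational $\eta>0$ choose $b\in\bK$ with $\val(b)=\eta$, and let $y'=y/b$. In the variables $y'$ the coefficients of every expansion tend to zero. So the Gauss valuation in $y'$ defines a component $w_\eta$ with residue field $k(y')$ and chart $y'$. If $s\in R_j$ and $\iota(s)=\sum a_\beta y^\beta$, then
$$w_\eta(s)=\min_\beta\bigl(\val(a_\beta)+\eta|\beta|\bigr)-jn\eta.$$
Thus $\psi_\Lambda(w_\eta)+n\eta$ is nondecreasing.

Let $\mu_A$ be the maximal minors of the coefficient matrix of a basis of $\Lambda'$ in the variables $y$. Then
$$S_{\Lambda'}(w_\eta)+n\eta=\frac{g(\eta)}{mN_m},\qquad g(\eta)=\min_A\bigl(\val(\mu_A)+\eta|A|\bigr).$$
The minimum is attained at $\eta=0$, so only finitely many $A$ matter. Hence $g$ is concave and piecewise linear with finitely many rational break points.

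As long as the slope of $g$ exceeds $\rho mN_m$, the function $\Psi(w_\eta)$ increases at a rate bounded away from zero, because $\theta\rho\ge n$. Since $\Psi$ is bounded above, there is a first $\eta_0\ge0$ at which the right slope of $g$ is at most $\rho mN_m$. At $\eta_0$ the minimum is attained by some $A$ with $|A|\le\rho mN_m$. By \eqref{e-minor}, $w_{\eta_0}$ is round. So $\eta_0>0$, and we take $w'=w_{\eta_0}$.
\end{proof}

In particular every maximizer is round. So is every balanced component $v$, since it maximizes $\Psi_v$.

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{t-step1}]
Let $\Psi^*=\sup\Psi$. By Lemma \ref{l-shrink} there are components $w_i$ with $\Psi(w_i)\to\Psi^*$ which have round charts, with expansions $\iota_i$. We may assume that $\Gamma_m$ is the same set $A$ for all $i$, and that $\psi_\Lambda(w_i)$ and $S_{\Lambda'}(w_i)$ converge to real numbers $\psi^*$ and $S^*$.

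Fix a nonprincipal ultrafilter. Let $\KK$ be the ring of sequences in $\bK$ whose valuations are bounded below, modulo those whose valuations tend to $\infty$ along the ultrafilter. It is an algebraically closed real valued field containing $\bK$.

For each homogeneous $s\in R$ the numbers $w_i(s)$ are bounded below. Taking limits of coefficients, we get linear maps $\iota:R_j\otimes\KK\to\mathbb{B}$ which are compatible with products. They have two further properties.
\begin{enumerate}
\item[(a)] $\gamma(\iota s)\ge M\psi^*$ for $s\in\Lambda$.
\item[(b)] For a basis of $\Lambda'$, all maximal minors of the coefficient matrix have valuation at least $mN_mS^*$, with equality for the minor on $A$.
\end{enumerate}
The equality in (b) passes to the limit because $A$ is independent of $i$.

By (b) and Cramer's rule, $R_m\otimes\KK$ has a basis whose images under $\iota$ are integral and whose minor on $A$ is $1$. By \eqref{e-minor} and Lemma \ref{l-round}(1), the span of the reductions contains $n+1$ series with algebraically independent ratios. The kernel of $\iota$ is a homogeneous prime ideal of the $(n+1)$-dimensional domain $R\otimes\KK$, so it must be zero. Thus $\KK(X)$ embeds in ${\rm Frac}\,\mathbb{B}$, and $\gamma$ restricts to a component $w$ of $X_\KK$.

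We claim that
\begin{equation}\label{e-usc}
w(s)\ge\gamma(\iota s)\qquad\mbox{for all homogeneous }s.
\end{equation}
Choose $s_0,\dots,s_n\in R_m$ such that the $x_l=s_l/s_0$ satisfy $dx\ne0$. For $s=f\partial_x^{\,j}$, each $\iota_i$ satisfies
\begin{equation}\label{e-chain}
\iota_i(s)\cdot\det(\partial x/\partial y)^j=f.
\end{equation}
After clearing denominators, this is a fixed polynomial identity among the expansions of finitely many sections and their first derivatives. So it holds for $\iota$. By the chain rule, \eqref{e-chain} then holds for $\iota$ and every separating transcendence basis $x$ of $\KK(X)$.

Take $x$ from a presentation of $w$. Then $\gamma(x_l)\ge0$, so $\gamma(\det(\partial x/\partial y))\ge0$, and $w(s)=\gamma(f)\ge\gamma(\iota s)$. This proves \eqref{e-usc}. Together with (a) and (b), it gives $\Psi(w)\ge\Psi^*$.

It remains to descend to $\bK$. Let $e$ be the degree of a presentation of $w$. Let $Z$ be the set of values of $\Psi$ on components having a presentation of degree at most $e$. It is definable over $\bK$. By (R1) and (R2), it is described over $\bK$ and over $\KK$ by the same finite union of points and intervals with rational or infinite endpoints. Its rational points are at most $\Psi^*$, and over $\KK$ it contains a number at least $\Psi^*$. Hence $\Psi^*$ is rational and belongs to $Z$ over $\bK$.
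\end{proof}

\section{Decreasing of the DF invariant}\label{s-DF}

\subsection{Comparing two round components}

For components $v$ and $w$, call $(w(s)-v(s))/j$ the \emph{slope} of a nonzero $s\in R_j$. Let $\lambda=\lambda(w|v)$ and $T=T(w|v)$ be the infimum and supremum of the slopes in all positive degrees. They are finite by Lemma \ref{l-lin}.

\begin{lem}\label{l-compare}
For $m$ large, any two round components satisfy
$$\lambda_m(w|v)-\lambda\le\tau\bigl(S_m(w|v)-\lambda\bigr),$$
and $S_m(w|v)=\lambda$ only if $w=v$.
\end{lem}

\begin{proof}
Put $\delta=T-\lambda$. If $\delta=0$, then $w$ and $v$ agree on the function field, and there is nothing to prove. Assume $\delta>0$.

Choose a basis of $R_j$ orthogonal for both valuations, and let $\nu_j$ be the uniform probability measure on its slopes. Then $\lambda_m(w|v)$ is the least point of the support of $\nu_m$, and $S_m(w|v)$ is the mean of $\nu_m$.

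First we show that for $0<c<1$,
\begin{equation}\label{e-ends}
\liminf_j\nu_j[T-c\delta,T]\ge c^n,\qquad\liminf_j\nu_j[\lambda,\lambda+c\delta]\ge c^n.
\end{equation}
Fix $c'<c$ and a section $s$ whose slope is close to $T$. Choose $l$ with $j-l\deg s\sim c'j$. For large $j$, all nonzero elements of $s^lR_{j-l\deg s}$ have slope at least $T-c\delta$. So this subspace meets the span of the basis vectors of smaller slope only in $0$. Its dimension is asymptotic to $c'^nN_j$, which gives the first inequality. The second follows by exchanging $v$ and $w$.

Next fix $a\in(\lambda,T)$ and a round chart of $v$. Let $\Gamma^a\subset\Gamma$ consist of the lowest exponents of the reductions of sections $s$ with $v(s)=0$ and slope greater than $a$. It is a semigroup with $\#\Gamma^a_j=N_j\,\nu_j(a,T]$. It generates the same group as $\Gamma$, since any section times a high power of a section of slope greater than $a$ again has slope greater than $a$.

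By Lemma \ref{l-round}(2), $\Delta(\Gamma^a)$ lies in a fixed ball. So \eqref{e-Ok} and \eqref{e-count} give
$$\nu_m(a,T]\le\lim_j\nu_j(a,T]+\epsilon_m,$$
where $\epsilon_m\to0$ depends only on $\tau$ and on $j\mapsto N_j$. As $w$ is round too, the same inequality holds for $[\lambda,a)$. With \eqref{e-ends} we get
$$\nu_m[\lambda,\lambda+c\delta]\ge c^n-\epsilon_m,\qquad\nu_m[T-c\delta,T]\ge c^n-\epsilon_m.$$

Take $m$ with $\epsilon_m<(2^{-n-2}\tau)^n$. The first inequality gives $\lambda_m(w|v)-\lambda\le2^{-n-2}\tau\delta$. The second, with $c=1/2$, gives $S_m(w|v)-\lambda\ge2^{-n-2}\delta$.
\end{proof}

\begin{prop}\label{p-bal}
A maximizer of a functional \eqref{e-Psi} with $\theta=2\tau$ is balanced. A balanced component is $m$-special.
\end{prop}

\begin{proof}
Let $v$ be such a maximizer. For every $w$,
$$\psi_\Lambda(w)-\psi_\Lambda(v)\ge\lambda(w|v),\qquad S_{\Lambda'}(w)-S_{\Lambda'}(v)=S_m(w|v).$$
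So maximality gives $\lambda+2\tau(S_m-\lambda)\le0$, where we omit $(w|v)$. If $w$ is round, Lemma \ref{l-compare} yields
$$\Psi_v(w)=\lambda+(1-\tau)(\lambda_m-\lambda)+\tau(S_m-\lambda)\le\lambda+2\tau(S_m-\lambda)\le0.$$
By Lemma \ref{l-shrink} applied to $\Psi_v$, the inequality holds for all $w$.

Now let $v$ be balanced, and suppose $\lambda_m(w|v)\ge0$. Since $S_m\ge\lambda_m$, condition \eqref{e-bal} forces $\lambda_m=S_m=0$. Thus $w$ maximizes $\Psi_v$, so it is round. Lemma \ref{l-compare} gives $-\lambda\le-\tau\lambda$. As $\lambda\le0$, we get $\lambda=0=S_m$, and hence $w=v$.
\end{proof}

\subsection{The inequality}

Write $h(w)=h(\mR_\bullet(w))$.

\begin{lem}\label{l-gain}
Let $\Lambda_j$, for $M|j$, be lattices forming a graded algebra. Let $\mathfrak{p}$ be a homogeneous prime of $\Lambda_\bullet\otimes k$ whose quotient has dimension at least $(\kappa-o(1))N_j$ in degree $j$. Suppose $w\ge cj$ on $\Lambda_j$ for all $j$. Suppose also that some $s\in\Lambda_M$ with reduction outside $\mathfrak{p}$ has $w(s)\ge(c+g)M$, where $g\ge0$. Then
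$$h(w)\ge h(\Lambda_\bullet)+c+\frac{\kappa g}{n+1}.$$
\end{lem}

\begin{proof}
The image of $s^i\Lambda_{j-iM}$ in $\Lambda_j\otimes k$ has dimension at least $\kappa N_{j-iM}-o(j^n)$. On $s^i\Lambda_{j-iM}$ we have $w\ge cj+iMg$. So at least that many members of a $w$-orthogonal basis of $\Lambda_j$ have $w\ge cj+iMg$. Summing over $i\ge1$,
$$[\mR_j(w):\Lambda_j]\ge cjN_j+\kappa Mg\sum_{i\ge1}N_{j-iM}-o(j^{n+1}).$$
Finally $M\sum_iN_{j-iM}\sim jN_j/(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-step2}]
The first assertion is part of Proposition \ref{p-bal}.

Write $\mX_0=\sum b_iE_i$ and $D=\sum c_iE_i$, and let $\Lambda_j$ be the lattices of the model. For each $i$ choose a component $w_i$ extending $b_i^{-1}{\rm ord}_{E_i}$. The number $\psi_{\Lambda_j}(w_i)$ is independent of the sufficiently divisible $j$. By Lemma \ref{l-disc} it is at least $(b_i-1-c_i)/b_i$.

Suppose it is largest for $i=0$. Adding a multiple of $\mX_0$ to $D$, we may assume $\psi_{\Lambda_j}(w_0)=0$. Then $\Lambda_j\subset\mR_j(w_0)$ and $c_i\ge b_i-1\ge0$. Hence
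\begin{equation}\label{e-ding}
2\,\DF(\mX,\mL)\ge-h(\Lambda_\bullet),
\end{equation}
with equality only if $D=0$ and $\mX_0$ is reduced.

Take a large and divisible multiple $M$ of $m$, and let $\tilde\Lambda_\bullet$ be the algebra generated by $\mR_M(w_0)$. Then $\tilde\Lambda_j\supset\Lambda_j$ for $M|j$. By the statement following \eqref{e-Ok}, we may assume that the image of $\tilde\Lambda_j$ in $\gr_{w_0}R_j$ has dimension at least $(\frac12-o(1))N_j$. Put
$$\Psi=(1-2\tau)\psi_{\mR_M(w_0)}+2\tau S_{\mR_m(w_0)},$$
so that $\Psi(w_0)=0$. Let $v$ be a maximizer, given by Theorem \ref{t-step1}. If the maximum is $0$, we choose $v=w_0$. By Proposition \ref{p-bal}, $v$ is balanced.

Let $c=\psi_{\mR_M(w_0)}(v)$ and $g=S_m(v|w_0)-c$. Taking powers of sections shows $\lambda_m(v|w_0)\ge c$, so $g\ge0$. There is an $s\in R_m$ with $w_0(s)=0$ and $v(s)\ge(c+g)m$. Apply Lemma \ref{l-gain} to $\tilde\Lambda_\bullet$ and $s^{M/m}$, with $\mathfrak{p}$ the kernel of the map to $\gr_{w_0}R$. We get
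\begin{equation}\label{e-height}
h(v)-h(\Lambda_\bullet)\ge h(v)-h(\tilde\Lambda_\bullet)\ge c+\frac g{2(n+1)}\ge c+2\tau g=\Psi(v)\ge0.
\end{equation}
Together with \eqref{e-ding}, this gives $\DF(v)\le\DF(\mX,\mL)$.

Suppose equality holds. Then $D=0$, $\mX_0$ is reduced, $v=w_0$, and $h(w_0)=h(\Lambda_\bullet)$. If $\mX_0$ had a second irreducible component $E_1$, some section of a multiple of $\mL$ would vanish on $E_0$ but not on $E_1$. Lemma \ref{l-gain}, with $\mathfrak{p}$ the ideal of $E_1$, would then give $h(w_0)>h(\Lambda_\bullet)$. So $\mX_0$ is integral.
\end{proof}

\section{Finite generation}\label{s-fg}

In this section we prove Theorem \ref{t-step3}. Let $v$ be balanced. After a finite extension we may assume it is defined over $O$, and we regard $\mR(v)$ as an $O$-algebra.

\subsection{Singularities of the model}\label{ss-plt}

Embed $X$ by a basis of $\mR_m(v)$, and let $\mX_m$ be the normalization of its closure over $O$. Since $v$ is round, its center on $\mX_m$ is a divisor $E$. This divisor has multiplicity one in the special fiber.

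Let $Y\to\mX_m$ be projective and birational with $Y$ normal, and let $\mM$ be $1/m$ times the pull back of the hyperplane class. The sections in $\mR_m(v)$ generate $\mO_Y(-m(K_Y+B))$ for a unique divisor $B$ with coefficients in $\frac1m\ZZ$. Thus
$$K_Y+B+\mM\sim_\QQ0.$$
We claim that
\begin{equation}\label{e-plt}
B+Y_0\mbox{ has coefficient }1\mbox{ along }E\mbox{ and at most }1-\tfrac1m\mbox{ elsewhere.}
\end{equation}
Along $E$ this follows from the definition of $\mR_m(v)$. For horizontal divisors it holds because $X$ is klt. Let $E'\ne E$ be vertical of multiplicity $b$, and let $w$ be a component over it. As $v$ is $m$-special, Lemma \ref{l-disc} gives
$$\frac{b-1+{\rm coeff}_{E'}B}b\le\lambda_m(w|v)<0.$$
This proves \eqref{e-plt}.

Suppose $v$ is finitely generated, and let $\mX^{\rm s}={\rm Proj}\,\mR(v)$. It is normal, since $\mR(v)$ is integrally closed. Its special fiber is ${\rm Proj}\,\gr_vR$, which is integral with generic point $v$. For sufficiently divisible $j$ the sheaves $\mO(j)$ and $\mO(-jK_{\mX^{\rm s}})$ agree in codimension one, so $-K_{\mX^{\rm s}}$ is $\QQ$-Cartier and ample.

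If $Y$ dominates $\mX^{\rm s}$, write the pull back of $K_{\mX^{\rm s}}$ as $K_Y+B^{\rm s}$. Then $m(B-B^{\rm s})$ is the fixed part of $\mR_m(v)$, so $B^{\rm s}\le B$. By \eqref{e-plt}, the pair $(\mX^{\rm s},\mX^{\rm s}_0)$ is plt. The argument applies over every finite extension of $O$. Hence $\mX^{\rm s}$ is a plt Fano model.

\subsection{An adjoint ring}\label{ss-adj}

Assume that $n=2$, or that $O$ is the henselization of a complex curve at a smooth point. Then we can take $Y$ regular, such that the union of $Y_0$ and the exceptional locus has simple normal crossings. We can also arrange that $-F$ is ample over $\mX_m$ for some effective exceptional divisor $F$. For $n=2$ see \cite{CP,KW}.

Let $\Delta_0$ be supported on the horizontal exceptional divisors, with coefficients in $(0,1)$ larger than those of $B$. For small rational $\epsilon'>0$ the class $\mM-\epsilon'F$ is ample. By \eqref{e-plt}, the divisor
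$$G=\Delta_0+(Y_0)_{\rm red}-B-Y_0-\epsilon'F$$
is then effective. Its support consists exactly of the horizontal exceptional divisors and the vertical divisors other than $E$.

For rational $\epsilon>0$ choose a general $H\sim_\QQ(1+\epsilon)\mM-\epsilon'F$ with small coefficients, and put $\Delta=\Delta_0+(Y_0)_{\rm red}+H$. The pair $(Y,\Delta)$ has simple normal crossings by Bertini's theorem (see \cite[\S2]{BMP} in mixed characteristic), and
$$K_Y+\Delta\sim_\QQ\epsilon(\mM+\epsilon^{-1}G).$$

A section of $j(\mM+\epsilon^{-1}G)$ is an element of $\mR_j(v)$ whose poles along the other vertical divisors are bounded by $j\epsilon^{-1}G$. By Lemma \ref{l-lin}, all elements of $\mR_j(v)$ have poles of order at most $Cj$ there. So for small $\epsilon$:
\begin{enumerate}
\item[(a)] $\mR(v)$ and the section ring of $K_Y+\Delta$ have isomorphic Veronese subrings;
\item[(b)] $K_Y+\Delta$ has positive asymptotic order of vanishing along every vertical divisor other than $E$.
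\end{enumerate}

\subsection{Del Pezzo surfaces}

Let $n=2$ and $p>0$; the case $p=0$ is covered by the next subsection. We use the following results, which hold in every residue characteristic.
\begin{itemize}
\item Let $(Y,\Delta)$ be a $\QQ$-factorial dlt pair, flat and projective of relative dimension two over an excellent discrete valuation ring, such that $\lfloor\Delta\rfloor$ contains the support of the special fiber. Then a $(K_Y+\Delta)$-MMP can be run and terminates (\cite[Theorem 1.2]{HW}, \cite[\S4]{TY}). The normalization of each component of $\lfloor\Delta\rfloor$ is a universal homeomorphism \cite[\S2]{TY}.
\item A line bundle on a proper $O$-scheme is semiample if it is so on both fibers \cite[Theorem 1.2]{Wit}.
\end{itemize}

As $K_Y+\Delta$ is big, the MMP ends with a model $(Y',\Delta')$ on which $K_{Y'}+\Delta'$ is nef and big. By (b), the special fiber of $Y'$ is irreducible.

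On the generic fiber, $K_{Y'}+\Delta'$ is nef and big with finitely generated section ring, so it is semiample. On the normalization of the special fiber it is semiample by adjunction and abundance for log canonical surfaces \cite{Tan}. In characteristic $p$, semiampleness descends along finite universal homeomorphisms \cite[Lemma 1.4]{Keel}. Hence $K_{Y'}+\Delta'$ is semiample on both fibers, and so on $Y'$. By (a), $v$ is finitely generated. This proves case (2).

\subsection{Large residue characteristic}

Varieties of bounded degree form a bounded family over $\ZZ$. Stratify the parameter space in characteristic zero and spread out log resolutions. After inverting finitely many primes, we get finitely many families with the following properties. Their geometric fibers are exactly the Fano varieties of dimension $n$ and size at most $d$ in the remaining characteristics. Each family has a simultaneous log resolution, constant discrepancies and constant Hilbert function.

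We may work with one such family. Then $\alpha$, $\tau$ and $m$ can be chosen once for all its fibers, and we make this choice in case (1).

\begin{lem}\label{l-degree}
There is an $e$ such that every round component of every member of the family, over any $O$, has a presentation of degree at most $e$.
\end{lem}

\begin{proof}
Otherwise take round components $w_i$ of $X_i$ over $\bK_i$ with no presentation of degree at most $i$. Let $\KK$ be the ordinary ultraproduct of the $\bK_i$ for a nonprincipal ultrafilter, with its valuation of possibly higher rank. The $X_i$ give a variety over $\KK$, whose function field embeds in the ultraproduct of the $\bK_i(X_i)$. The $w_i$ give a valuation $w$ of this function field.

By roundness, for each $i$ there are $n$ ratios of elements of $R_m$ with algebraically independent residues. They give $n$ such ratios for $w$. So $w$ is a component and has a presentation $\mU$. These ratios are quotients of functions on $\mU$ by a $w$-unit.

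By \L o\'s's theorem we get, for almost all $i$, data $\mU_i$ of the same degree, with irreducible special fiber, such that the ratios are regular at the center of $w_i$ on $\mU_i$. This center then has dimension $n$, so $\mU_i$ is a presentation of $w_i$. This is a contradiction.
\end{proof}

By Lemmas \ref{l-shrink} and \ref{l-degree}, a component $v$ is balanced if and only if it has a presentation of degree at most $e$, and $\Psi_v(w)\le0$ for all $w$ having such a presentation. This is a first order condition.

For a multiple $\ell$ of $m$, consider the following statement.
\begin{quote}
$(\Sigma_\ell)$ Let $X$ be a member of the family and $v$ a balanced component. Embed $X$ by a basis of $\mR_\ell(v)$. Then the flat limit of $X$ is normal.
\end{quote}
The conclusion is a constructible condition on the reduction of a point of a Hilbert scheme over $\ZZ$. So $(\Sigma_\ell)$ is a sentence in the language of valued fields.

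\begin{lem}\label{l-char0}
For some $\ell$, the sentence $(\Sigma_\ell)$ holds when $O$ is the henselization of $\mathbb{C}[t]_{(t)}$.
\end{lem}

\begin{proof}
All the data descend to a complex curve. In Subsection \ref{ss-adj}, subtracting a small multiple of $Y_0$ from $\Delta$ gives a klt pair. Its log canonical ring is finitely generated by \cite[Theorem 1.2]{BCHM}. So $v$ is finitely generated and $\mX^{\rm s}$ is a plt Fano model. Its special fiber is normal by \cite[5.51]{KM}.

Take a log resolution $Y$ dominating $\mX^{\rm s}$ and $\mX_m$. Restricting $K_Y+B^{\rm s}+Y_0$ to $E$ and using \eqref{e-plt}, we see that $\mX^{\rm s}_0$ is $\frac1m$-lc. Such Fano varieties form a bounded family \cite[Theorem 1.1]{Bir}. Hence there is a multiple $\ell$ of $m$, depending only on $n$ and $m$, for which $-\ell K_{\mX^{\rm s}_0}$ is very ample.

The sheaf $\mO(-\ell K_{\mX^{\rm s}})$ is Cohen-Macaulay \cite[5.25]{KM}. So it restricts to $\mO(-\ell K_{\mX_0^{\rm s}})$ and is invertible. By Kawamata-Viehweg vanishing it is very ample over the base. Its module of sections is $\mR_\ell(v)$, so the flat limit is $\mX_0^{\rm s}$.
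\end{proof}

By (R3), there is a $p_0(n,d)$ such that $(\Sigma_\ell)$ holds over $\bK$ whenever $p=0$ or $p\ge p_0(n,d)$. We take $p_0$ larger than the primes inverted above.

For such $p$, let $\mathcal{Z}$ be the closure of $X$ in the embedding by $\mR_\ell(v)$. Its special fiber is normal and connected, so $\mathcal{Z}$ is normal. Since $v$ is round and $m|\ell$, the center of $v$ has dimension $n$, and so it is the generic point of $\mathcal{Z}_0$. Therefore $\mR_{j\ell}(v)=H^0(\mathcal{Z},\mO(j))$ for all $j$. Thus $v$ is finitely generated and $\mX^{\rm s}=\mathcal{Z}$. This proves case (1) and completes the proof of Theorem \ref{t-step3}. \qed

\section{Proof of the main theorem}\label{s-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{t-step2} gives a balanced, hence $m$-special, component $v$ with $\DF(v)\le\DF(\mX,\mL)$. It is defined over a finite extension $O'$ by Subsection \ref{ss-chart}.

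If equality holds, then $\mR(v)$ is the anticanonical algebra of $\mX$, up to passing to a Veronese subalgebra. It is therefore finitely generated, and $\mX$ is a plt Fano model by Theorem \ref{t-step3}.

If $v$ is finitely generated, the model $(\mX^{\rm s},-K_{\mX^{\rm s}})$ has $D=0$ and lattices $\mR_j(v)$. We compute its invariant over $O'$ with the same reference lattices. The normalized valuation of $O'$ is $[O':O]\cdot\val$, so this invariant is $[O':O]\cdot\DF(v)$. The remaining assertions are those of Theorem \ref{t-step3}.
\end{proof}

\part{Application to Global Families}\label{part2}

\section{Families over curves}

Let $C$ be a smooth proper curve over an algebraically closed field of characteristic $p\ge0$. Let $f:(\mX,\mL)\to C$ be a polarized generic $\QQ$-Fano family in the sense of \cite{LX}, with non-degenerate fibers over $C^*\subset C$. Write $\mL\sim_\QQ-K_{\mX/C}+D$ with $D$ vertical. The intersection formula for the Donaldson-Futaki invariant \cite[\S8.1]{LX} reads
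\begin{equation}\label{e-global}
\DF(\mX/C,\mL)=\frac{n\mL^{n+1}+(n+1)K_{\mX/C}\cdot\mL^n}{2(n+1)V}=\frac12\left(\frac{D\cdot\mL^n}V-\frac{\mL^{n+1}}{(n+1)V}\right).
\end{equation}

\begin{cor}\label{c-curve}
Assume that the generic fiber is a Fano variety of dimension $n$ and size at most $d$, and that $p=0$ or $p\ge p_0(n,d)$. Then there are a finite morphism $\phi:C'\to C$ from a smooth curve and a $\QQ$-Fano family $\mX^{\rm s}\to C'$, isomorphic to $\mX\times_CC'$ over $\phi^{-1}(C^*)$, such that
$$\DF(\mX^{\rm s}/C',-K_{\mX^{\rm s}})\le\deg(\phi)\cdot\DF(\mX/C,\mL).$$
Equality holds for our construction only if $(\mX,\mL)$ is a $\QQ$-Fano family.

For $n=2$ the same holds for all $p$ and $d$, with plt Fano models in place of $\QQ$-Fano families at the points outside $C^*$.
\end{cor}

\begin{proof}
At each of the finitely many points $c\notin C^*$, apply Theorem \ref{main} over the henselization of $\mO_{C,c}$. The coefficients of a presentation of the resulting component $v_c$ are algebraic over $k(C)$. Let $k(C')$ be a finite normal extension containing all of them. At each point of $C'$ over $c$, a conjugate of $v_c$ is then defined over $k(C')$.

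Replace the stalks of $\bigoplus_j\phi^*f_*\mO(j\mL)$ at these points by the algebras of these components. Finite generation descends from the henselization, so the relative ${\rm Proj}$ of the new algebra is the required $\mX^{\rm s}$.

By Riemann-Roch, $\mL^{n+1}/((n+1)V)$ is the limit of $\deg f_*\mO(j\mL)/(jN_j)$. Hence \eqref{e-global} gives
$$\DF(\mX/C,\mL)-\frac{\DF(\mX^{\rm s}/C',-K_{\mX^{\rm s}})}{\deg\phi}=\sum_{c\notin C^*}\bigl(\DF_c(\mX,\mL)-\DF(v_c)\bigr),$$
where $\DF_c$ is the invariant of Definition \ref{d-DF} at $c$. Each term is nonnegative, and Theorem \ref{main} describes when it vanishes.
\end{proof}

\section{Families over rings of integers}

\begin{cor}
For each $n$ there is a $p_0(n)$ with the following property. Let $X$ be a smooth Fano $n$-fold over a number field $K$, and let $(\mX,\mL)$ be a normal polarized model over its ring of integers. After a finite extension of $K$, the variety $X$ has a projective model which is a $\QQ$-Fano family at every prime of residue characteristic at least $p_0(n)$. At each such prime its local Donaldson-Futaki invariant, divided by the ramification index, is at most that of $(\mX,\mL)$.

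If $X$ is any klt del Pezzo surface over $K$, the same holds at all primes, with plt Fano models in place of $\QQ$-Fano families.
\end{cor}

\begin{proof}
Smooth Fano $n$-folds in characteristic zero have size bounded in terms of $n$ \cite{KMM}. At all but finitely many primes, $(\mX,\mL)$ is already a $\QQ$-Fano family. At the remaining primes in question we apply Theorem \ref{main} over the strict henselizations, and glue as in the proof of Corollary \ref{c-curve}.
\end{proof}

\end{document}
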